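\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\nb}{\bar\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfG}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Failure of geodesic semiconvexity for the entropy\\ in the Boltzmann collision distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spatially homogeneous Boltzmann equation is the gradient flow of the entropy for a collision distance introduced by \textsc{Erbar}. We prove that the entropy is not geodesically $\lambda$-convex in this distance for any $\lambda\in\R$, and that it admits no flow satisfying an Evolution Variational Inequality. This holds for every kernel in Erbar's class, for cutoff Maxwell molecules and for hard spheres. For bounded kernels we construct unique minimizing geodesics and show that the Hessian along them is unbounded from below. For hard spheres even the HWI inequality fails, at densities arbitrarily close to equilibrium in relative entropy.
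\end{abstract}

\section{Introduction}
This paper decides whether the entropy $\HH(f)=\int f\log f\,\d v$ is semiconvex along the geodesics of the geometry associated with the Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf=Q(f):=\int_{\R^d\times S^{d-1}}(f'f'_*-ff_*)\,B(v-v_*,\omega)\,\d v_*\,\d\omega,\qquad d\ge2.
\end{equation}
Here $\d\omega$ is the uniform probability on the sphere, and $f,f_*,f',f'_*$ are the values of $f$ at $v$, $v_*$ and
\[
v'=v-\langle v-v_*,\omega\rangle\omega,\qquad v_*'=v_*+\langle v-v_*,\omega\rangle\omega .
\]
The map $T:(v,v_*,\omega)\mapsto(v',v_*',\omega)$ is an involution of $\Omega:=\R^{2d}\times S^{d-1}$, and a linear isometry for each fixed $\omega$. The kernel $B$ is always a Borel function with
\[
0\le B(k,\omega)\le C(1+|k|),\qquad B(k,\omega)=B(-k,\omega)=B(k-2\langle k,\omega\rangle\omega,\omega).
\]
We assume that at each $k\ne0$ it is continuous in $k$ and positive for a.e.\ $\omega$, and that the total rate $b(k):=\int B(k,\omega)\,\d\omega$ is continuous on $\R^d$.

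\paragraph{The collision distance.}
We recall the construction of \cite{E}. Fix a centred Maxwellian probability density $M$, an exponent $p\ge2$ and a number $E>\int|v|^pM$. Let $\PP$ be the set of probability measures with $\int|v|^p\d\mu\le E$. On $\PP$ the entropy, set to $+\infty$ for measures without a density, is bounded from below and weakly lower semicontinuous. We identify densities with measures.

Put $\nb\zeta:=\zeta'+\zeta_*'-\zeta-\zeta_*$, and let $\Lambda(x,y):=(x-y)/(\log x-\log y)$ be the logarithmic mean. Since $\Lambda$ is $1$-homogeneous, we can define a measure on $\Omega$, the \emph{mobility}, by
\[
\Theta(\mu):=\Lambda(\mu^1,T_\#\mu^1),\qquad \mu^1:=B\,\mu\otimes\mu\otimes\d\omega .
\]
For a density, $\Theta(f)=\Lambda(F,F')B$ with $F:=ff_*$ and $F':=f'f'_*$. An \emph{admissible curve} is a weakly continuous curve $\mu_t\in\PP$, together with signed measures $U_t$ on $\Omega$ whose total variation is integrable in time, such that
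\begin{equation}\label{cre}
\frac{\d}{\d t}\int\zeta\,\d\mu_t=\frac14\int\nb\zeta\,\d U_t\qquad\forall\,\zeta\in C_b(\R^d).
\end{equation}
The integrated form of \eqref{cre} is an identity between finite measures, so it extends to bounded Borel $\zeta$. Set $A(\mu,U):=\frac14\int u^2\,\d\Theta(\mu)$ if $U=u\,\Theta(\mu)$, and $A:=+\infty$ if $U$ is not of this form. The (extended) distance is
\begin{equation}\label{WB}
W_B(\mu_0,\mu_1):=\inf\Big(\int_0^1A(\mu_t,U_t)\,\d t\Big)^{1/2}=\inf\int_0^1A(\mu_t,U_t)^{1/2}\,\d t .
\end{equation}
The two infima over admissible curves agree by reparametrization, as in \cite{DNS}; in particular $W_B$ is a length distance. We also write
\[
a(\mu;\psi,\zeta):=\frac14\int\nb\psi\,\nb\zeta\,\d\Theta(\mu),\qquad a(\mu;\psi):=a(\mu;\psi,\psi),
\]
so that the entropy production is
\begin{equation}\label{D}
D(f)=a(f;\log f)=\frac12\int_\Omega F\log(F/F')\,B .
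\end{equation}

\paragraph{Geodesic convexity.}
The entropy is \emph{geodesically $\lambda$-convex} if any two densities $f,g$ with finite entropy and $W:=W_B(f,g)<\infty$ are joined by a geodesic $(\mu_s)_{s\in[0,1]}$ along which
\begin{equation}\label{cvx}
\HH(\mu_s)\le(1-s)\HH(f)+s\HH(g)-\tfrac\lambda2s(1-s)W^2 .
\end{equation}
We shall disprove a weaker property, which does not presuppose that geodesics exist (compare \cite{MS}). We call $\HH$ \emph{approximately $\lambda$-convex between $f$ and $g$} if, for all $s\in(0,1)$ and $\delta>0$, some $\mu_s\in\PP$ satisfies \eqref{cvx} up to an error $\delta$, together with
\[
W_B(f,\mu_s)\le sW+\delta,\qquad W_B(\mu_s,g)\le(1-s)W+\delta.
\]

Convexity in this sense, even with $\lambda<0$, underlies the stability theory of gradient flows \cite{AGS}. It holds for the heat equation in the Wasserstein distance \cite{Mc} and for translation invariant jump processes \cite{Ej}. For finite reversible Markov chains the best $\lambda$ is the Ricci curvature of \textsc{Erbar--Maas} \cite{EM}, and \textsc{Mielke} \cite{Mi} showed that it is always finite. Systems of reactions, of which \eqref{boltz} is a continuous version, were studied in \cite{LM}.

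For $W_B$ the question has, to our knowledge, remained open. Two earlier results are closest to it. The counterexamples to Cercignani's conjecture \cite{BC} obstruct $\lambda>0$. \textsc{Silvestre} \cite{Si} found a special kernel in the plane for which $D$ can increase along \eqref{boltz}, which is an obstruction to $\lambda=0$ for that kernel. Neither result concerns negative $\lambda$. One might expect some $\lambda$ to work at least for bounded kernels, since $Q$ is then Lipschitz on probability densities in $L^1$. Our main result shows that none does.

\begin{teo}\label{main}
Let $\lambda\in\R$ and $\delta>0$. In each of the following cases there are densities $f,g\in\PP$, both within $\delta$ of $M$ in $L^1((1+|v|^p)\d v)$, with finite entropy and $W:=W_B(f,g)<\infty$, which have the stated property.

{\rm(I)} Suppose that $B$ is bounded and that $B_0(k,\omega):=\inf_{0<r\le1}B(rk,\omega)>0$ a.e. Then $f$ and $g$ are joined by a geodesic and have exactly one midpoint, at which \eqref{cvx} fails. Moreover, the flow of \eqref{boltz} does not satisfy $W_B(\sfS_t\,\cdot,\sfS_t\,\cdot)\le e^{-\lambda t}W_B(\cdot,\cdot)$.

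{\rm(II)} Suppose that $b$ is not constant. Then $f$ and $g$ violate the HWI inequality
\begin{equation}\label{hwi}
\HH(f)-\HH(g)\le W\sqrt{D(f)}-\tfrac\lambda2W^2 .
\end{equation}

{\rm(III)} Suppose that $B$ is homogeneous in $k$ of degree $\gamma\in(0,1]$ and that $b$ is radial. Then $f$ and $g$ violate \eqref{hwi}, and in addition they are within $\delta$ of $M$ in $L^\infty$ and in relative entropy.

In all three cases $\HH$ is not approximately $\lambda$-convex between $f$ and $g$. Hence it is not geodesically $\lambda$-convex, and it has no $\lambda$-flow in the sense of \eqref{evi} below.
\end{teo}

\begin{remark}
The kernels of \cite{E} are continuous in $k$ and comparable to $(1+|k|^2)^{\gamma/2}$ with $\gamma\le1$. They fall under (I) if $\gamma\le0$ and under (II) if $\gamma\neq0$, so all of them are covered. Maxwell molecules with a bounded, a.e.\ positive angular kernel fall under (I). Hard spheres, $B=|\langle k,\omega\rangle|$, fall under (III).

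We do not treat singular kernels. The examples in (I) and (II) have large entropy, and we do not know whether $\HH$ is semiconvex on each of its sublevels when $B$ is bounded.
\end{remark}

\paragraph{Strategy: fast and slow variables.}
As a guide, consider the function $\HH=\ell y$ on the plane with metric $\d x^2+\ell\,\d y^2/\kappa(x)$. Its gradient flow does not depend on $\ell$, yet its Hessian has an eigenvalue of order $-\sqrt\ell$ wherever $\kappa'\ne0$. The logarithmic mean produces this situation: collisions with $F/F'\approx e^\ell$ keep their rate, while their mobility is divided by $\ell$. The proof has three ingredients.
\begin{enumerate}
\item For bounded kernels, short solutions of the Hamiltonian system of the metric are the unique minimizers in \eqref{WB}. This justifies an Eulerian computation of the Hessian of the kind used in \cite{OW,DS,LM}.
\item Two cold beams scatter particles onto a thin spherical shell. The shape of a beam plays the role of $x$, and the mass of the shell that of $y$.
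\item When the collision frequency is not constant, a short detour increases the rate at which entropy can be lowered. This contradicts \eqref{hwi}, and only upper bounds on $W_B$ are needed.
\end{enumerate}

\paragraph{Plan of the paper.}
Section 2 contains the metric estimates. Geodesics are constructed in Section 3. Parts (I), (II) and (III) are proved in Sections 4, 5 and 6.

\section{Flows, convexity and the HWI inequality in the collision distance}
A density $f=Mh\in\PP$ is called \emph{regular} if $h$ and $1/h$ are bounded Borel functions. Since $MM_*=M'M_*'$, the ratio $F/F'$ is then bounded above and away from zero. We write $\|\cdot\|$ for the total variation. The function $\Lambda$ is symmetric, concave and nondecreasing, and
\begin{equation}\label{Lam}
\frac{x}{1+\log_+(x/y)}\le\Lambda(x,y)\le\frac{x+y}2 .
\end{equation}
We also use the classification of collision invariants \cite[Chapter 3]{CIP}: a locally bounded function with $\nb\zeta=0$ a.e.\ agrees a.e.\ with a linear combination of $1$, $v$ and $|v|^2$. (Mollification reduces this to the smooth case.)

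\begin{lemma}\label{local}
Let $f$ be regular. There is a constant $C_f$ such that, for all $\mu\in\PP$,
\begin{equation}\label{mob}
\|\Theta(\mu)-\Theta(f)\|\le C_f\iint b(v-v_*)\,\d|\mu\otimes\mu-f\otimes f| .
\end{equation}
If $W_B(f,\mu)\le\tau$ and $\zeta$ is bounded and Borel, then
\begin{equation}\label{dual}
\Big|\int\zeta\,\d(\mu-f)\Big|\le\tau\Big(a(f;\zeta)+C_f\|\zeta\|_\infty^2\sqrt\tau\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Monotonicity and homogeneity give
\[
|\Lambda(x,y)-\Lambda(x_0,y_0)|\le\Lambda(x_0,y_0)\Big(\frac{|x-x_0|}{x_0}+\frac{|y-y_0|}{y_0}\Big).
\]
The left side is therefore at most $C(|x-x_0|+|y-y_0|)$ when $x_0/y_0$ stays in a compact subset of $(0,\infty)$. By \eqref{Lam} the same bound holds when $x_0=y_0=0$. Applied to densities with respect to a common dominating measure, it yields \eqref{mob}. By Cauchy--Schwarz and the moment bound, the right side of \eqref{mob} is at most $C_f\|\mu-f\|^{1/2}$.

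Let $\tau'>\tau$ and join $f$ to $\mu$ by a curve with action at most $\tau'^2$. The mass of $\Theta$ is bounded on $\PP$, so $\|\mu_t-f\|\le\int_0^1\|U_r\|\,\d r\le C\tau'$. Hence $a(\mu_t;\zeta)\le a(f;\zeta)+C_f\|\zeta\|_\infty^2\sqrt{\tau'}$. Apply Cauchy--Schwarz in \eqref{cre} and let $\tau'\downarrow\tau$.
\end{proof}

Let $X$ be the set of measures at finite distance from $f$. By a \emph{$\lambda$-flow} we mean a family of maps $\sfS_t:X\to X$ satisfying the integrated Evolution Variational Inequality
\begin{equation}\label{evi}
\frac{e^{\lambda t}}2W_B^2(\sfS_t\mu,\nu)-\frac12W_B^2(\mu,\nu)\le\mathsf E_\lambda(t)\big(\HH(\nu)-\HH(\sfS_t\mu)\big),\qquad\mathsf E_\lambda(t):=\int_0^te^{\lambda r}\d r,
\end{equation}
for all $t>0$ and $\mu,\nu\in X$ with $\HH(\nu)<\infty$. The first part of the next proposition is due to \textsc{Daneri--Savar\'e} \cite{DS}. The second adapts the argument of \textsc{Otto--Villani} \cite{OV}.

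\begin{prop}\label{chain}
Let $f,g\in\PP$ have finite entropy and $W:=W_B(f,g)<\infty$.

{\rm(a)} If a $\lambda$-flow exists, then $\HH$ is approximately $\lambda$-convex between $f$ and $g$.

{\rm(b)} If $f$ is regular and $\HH$ is approximately $\lambda$-convex between $f$ and $g$, then \eqref{hwi} holds.
\end{prop}
\begin{proof}
(a) Join $f$ to $g$ by a curve $(\nu_s)_{s\in[0,1]}$ with Lipschitz constant at most $(W^2+t^2)^{1/2}$. By \cite[Theorem 3.2]{DS}, whose proof uses only \eqref{evi}, the measure $\mu_s:=\sfS_t\nu_s$ satisfies \eqref{cvx} up to the error $t^2s(1-s)/(2\mathsf E_\lambda(t))$. As $\HH$ is bounded from below, \eqref{evi} with $\nu=f$ and $\nu=g$ gives $W_B(f,\mu_s)\le sW+o(1)$ and $W_B(\mu_s,g)\le(1-s)W+o(1)$ as $t\downarrow0$.

(b) Let $W_B(f,\mu)\le\tau$ with $\tau$ small, and put $\zeta_\tau:=\log(f+\tau^{d+2})$. We have $\int e^{\zeta_\tau-\tau^2|v|^2}\d v\le1+C\tau^2$, so Gibbs' inequality gives $\HH(\mu)\ge\int\zeta_\tau\,\d\mu-C\tau^2$. Moreover $\int\zeta_\tau f\ge\HH(f)$ and $\|\zeta_\tau\|_\infty=O(|\log\tau|)$. Since $|\zeta_\tau|\le C_f(1+|v|^2)$, dominated convergence gives $a(f;\zeta_\tau)\to D(f)$. By \eqref{dual},
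\[
\HH(\mu)\ge\HH(f)-\tau\sqrt{D(f)}-o(\tau)\qquad\text{uniformly in }\mu .
\]
Apply this to an approximate intermediate point $\mu_s$ with $\delta=s^2$ and $\tau=sW+s^2$. Then divide by $s$ and let $s\downarrow0$.
\end{proof}

\paragraph{Curves with prescribed collisions.}
Let $J_t\ge0$ be bounded functions on $\Omega$, continuous in $t$ in the supremum norm and supported in a fixed compact set. We say that a curve of regular densities $f_t$ is \emph{driven by} $J_t$ if
\[
\frac{\d}{\d t}\int\zeta f_t=\int_\Omega\nb\zeta\,J_t\qquad\text{for all bounded }\zeta.
\]
Let $S$ exchange $v$ and $v_*$. Then \eqref{cre} holds with $U=J+J\circ S-J\circ T-J\circ S\circ T$. In our applications, at most one of these four terms is nonzero at each point. Consequently
\begin{equation}\label{driven}
A(f_t,U_t)=\int_\Omega\frac{J_t^2}{\Lambda(F_t,F_t')B},\qquad\frac{\d}{\d t}\HH(f_t)=\int_\Omega J_t\log\frac{F_t'}{F_t}.
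\end{equation}

\section{Geodesics and the Hessian of the entropy for bounded kernels}
In this section $B$ is bounded. For regular $f$ and bounded Borel $\psi$ define
\begin{align*}
\sfK_f\psi&:=-\int\nb\psi\,\Lambda(F,F')B\,\d v_*\d\omega,&
\sfL_f\psi&:=\int\nb\psi\,f_*B\,\d v_*\d\omega,\\
n(v,v_*)&:=\frac12\int|\nb\psi|^2\,\partial_1\Lambda(F,F')B\,\d\omega,&
N(f,\psi)&:=\int n(v,v_*)f_*\,\d v_* .
\end{align*}
Then $\int\zeta\,\sfK_f\psi=a(f;\psi,\zeta)$, and $n$ is bounded, symmetric and nonnegative. Concavity and homogeneity give $\Lambda(x,y)\le x\,\partial_1\Lambda(F,F')+y\,\partial_2\Lambda(F,F')$. Changing variables by $T$ in the second term, we obtain
\begin{equation}\label{tangent}
a(\mu;\psi)\le\iint n\,\d\mu\,\d\mu\quad\forall\,\mu\in\PP,\qquad a(f;\psi)=\iint n\,ff_*=\int N(f,\psi)f .
\end{equation}
The variational derivative of $a(f;\psi)$ in $f$ is $2N(f,\psi)$. The Hamiltonian system of $\frac12a$ is therefore
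\begin{equation}\label{ham}
\partial_tf=\sfK_f\psi,\qquad\partial_t\psi=-N(f,\psi).
\end{equation}
Write $f=Mh$, so that $\Lambda(F,F')=MM_*\Lambda(hh_*,h'h_*')$. Then \eqref{ham} is a smooth ordinary differential equation for $(h,\psi)$ in the Banach space of pairs of bounded Borel functions, on the open set $\{\inf h>0\}$. It has local solutions, which conserve the mass and $a(f;\psi)$. In the same way \eqref{boltz} defines a smooth local flow on $\{\inf h>0\}$.

\begin{teo}[Short solutions are the unique minimizers]\label{geo}
Let $(f_t,\psi_t)$ solve \eqref{ham} near $t=0$, with $f_0$ regular and $\int|v|^pf_0<E$. Put $a_0:=a(f_0;\psi_0)$. For all small $s>0$, every admissible curve on $[-s,s]$ with $\mu_{\pm s}=f_{\pm s}$ satisfies
\begin{equation}\label{stab}
\sup_{|t|\le s}\|\mu_t-f_t\|^2\le Cs\,\Delta,\qquad\Delta:=\int_{-s}^sA(\mu_t,U_t)\,\d t-2sa_0 .
\end{equation}
In particular $(f_t)_{|t|\le s}$ is a geodesic of length $2s\sqrt{a_0}$. If $\limsup_iW_B(f_{\pm s},\nu_i)\le s\sqrt{a_0}$ for both signs, then $\|\nu_i-f_0\|\to0$.
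\end{teo}
\begin{proof}
The curve $f_t$ is admissible, with flux $\nb\psi_t\,\Theta(f_t)$ and $A\equiv a_0$. Let $U_t=u_t\Theta(\mu_t)$ have finite action, and set
\[
\rho:=\sup_{|t|\le s}\|\mu_t-f_t\|,\qquad\mathcal E:=\frac14\int_{-s}^s\!\int|u_t-\nb\psi_t|^2\,\d\Theta(\mu_t)\,\d t .
\]
The curve $\mu_t$ is absolutely continuous in total variation and $\psi_t$ is $C^1$ in the supremum norm. We may thus test \eqref{cre} with $\psi_t$. Writing $N_t:=N(f_t,\psi_t)$, we get
\[
\mathcal E=\int_{-s}^sA(\mu_t,U_t)\,\d t-2\Big[\int\psi_t\,\d\mu_t\Big]_{-s}^s+\int_{-s}^s\Big(a(\mu_t;\psi_t)-2\int N_t\,\d\mu_t\Big)\d t .
\]
The same identity holds for the curve $f_t$, with left side zero. We subtract it and use \eqref{tangent}:
\begin{equation}\label{e1}
\mathcal E\le\Delta+\int_{-s}^s\!\iint n_t\,\d(\mu_t-f_t)\,\d(\mu_t-f_t)\,\d t\le\Delta+Cs\rho^2 .
\end{equation}
The difference of the two fluxes is
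\[
(u_t-\nb\psi_t)\Theta(\mu_t)+\nb\psi_t\,\big(\Theta(\mu_t)-\Theta(f_t)\big).
\]
By \eqref{cre}, Cauchy--Schwarz and \eqref{mob}, it follows that $\rho\le C\sqrt{s\mathcal E}+Cs\rho$. The constants do not depend on the competitor or on small $s$. For small $s$ we deduce $\rho^2\le Cs\mathcal E$, and then \eqref{e1} gives $\mathcal E\le2\Delta$. This proves \eqref{stab}, and in particular $\Delta\ge0$.

For the last assertion, concatenate almost optimal curves from $f_{-s}$ to $\nu_i$ and from $\nu_i$ to $f_s$, parametrized on $[-s,0]$ and $[0,s]$. For these curves $\Delta\to0$.
\end{proof}

\begin{prop}[The Hessian]\label{hess}
Let $f$ be regular with $\int|v|^pf<E$, and let $\psi$ be bounded with $a(f;\psi)>0$. Suppose that
\begin{equation}\label{neg}
\mathcal B(f,\psi):=\int N(f,\psi)\,Q(f)-a(f;\psi,\sfL_f\psi)<\lambda\,a(f;\psi).
\end{equation}
Let $(f_t,\psi_t)$ solve \eqref{ham} with data $(f,\psi)$. For small $s$, the only midpoint of $f_{-s}$ and $f_s$ is $f$, and \eqref{cvx} fails there. Moreover $\HH$ is not approximately $\lambda$-convex between $f_{-s}$ and $f_s$, and the flow of \eqref{boltz} is not a $\lambda$-contraction.
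\end{prop}
\begin{proof}
Since $Q(f)=-\sfK_f\log f$, we have
\[
\frac{\d}{\d t}\HH(f_t)=-\int\psi_tQ(f_t)=-\frac12\int_\Omega\nb\psi_t\,F_tB .
\]
The variational derivative of $f\mapsto\int\psi Q(f)$ is $\sfL_f\psi$. Hence the second derivative of $\HH(f_t)$ at $0$ is $\mathcal B(f,\psi)$. By Theorem \ref{geo}, $W_B^2(f_{-s},f_s)=4s^2a(f;\psi)$. So for small $s$
\[
\HH(f)>\tfrac12\HH(f_{-s})+\tfrac12\HH(f_s)-\tfrac\lambda8W_B^2(f_{-s},f_s).
\]
Approximate midpoints converge to $f$ by Theorem \ref{geo}, and $\HH$ is lower semicontinuous. This proves the assertions on convexity.

Suppose now that the flow $\sfS_t$ of \eqref{boltz} is a $\lambda$-contraction. Then $W_B(\sfS_tf,\sfS_tf_s)\le e^{-\lambda t}s\,a(f;\psi)^{1/2}$. For small $t$, apply \eqref{dual} at $\sfS_tf$ with $\zeta=\psi$, divide by $s$ and let $s\downarrow0$:
\[
\int\psi\;\mathrm D\sfS_t(f)[\sfK_f\psi]\le e^{-\lambda t}a(f;\psi)^{1/2}a(\sfS_tf;\psi)^{1/2}.
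\]
Equality holds at $t=0$. Comparing derivatives there gives
\[
a(f;\psi,\sfL_f\psi)\le-\lambda a(f;\psi)+\int N(f,\psi)Q(f),
\]
which contradicts \eqref{neg}.
\end{proof}

\section{Two cold beams and the proof of part (I)}
To control the first term of $\mathcal B$ we need concentrated densities with $Q(f)\le Cf$ uniformly. We obtain them from a Wild sum \cite{Wi} for the operator
\[
\Gamma(h)(v):=\int h'h_*'M_*\,\d v_*\d\omega .
\]
For $h\ge0$ let $[h]$ be the supremum of the integrals of $h$ over unit balls. The second estimate below is a variant of Carleman's $L^\infty$ bound \cite{Ca}.

\begin{lemma}\label{tame}
For $h\ge0$ we have $[\Gamma(h)]\le C[h]^2$ and $\|\Gamma(h)\|_\infty\le C[h]\,\|h\|_\infty$, with $C=C(d,M)$.
\end{lemma}
\begin{proof}
For $G\ge0$ put $G^\sharp(x):=\sup_{B_1(x)}G$. In any dimension $G(x)$ is at most the average of $G^\sharp$ over $B_1(x)$, so
\begin{equation}\label{sharp}
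\int hG\le C[h]\int G^\sharp .
\end{equation}
For fixed $\omega$, the function $h'h_*'$ has integral at most $[h]^2$ over every unit ball of $\R^{2d}$, because $T$ is an isometry. The first bound follows from \eqref{sharp} with $G=\one_{B_1(z)}\otimes M$.

For the second, fix $v$ and let $z:=v_*-v$. The vectors $v'-v$ and $v_*'-v$ are orthogonal and have sum $z$. Let $Z_\theta(z)$ be the set of vectors of length $|z|\cos\theta$ that make the angle $\theta$ with $z$. Under $\d\omega$, the law of the longer of the two vectors is a mixture of the uniform laws on $Z_\theta(z)$ with $\theta\le\pi/4$. The mixing measure does not depend on $z$. For $\theta<\pi/2$ and $\Phi\ge0$, polar coordinates give
\begin{equation}\label{polar}
\int\avg_{x\in Z_\theta(z)}\Phi(z,x)\,\d z=\frac1{\cos^d\theta}\int\avg_{\xi\perp x,\,|\xi|=1}\Phi(x+|x|\tan\theta\,\xi,\,x)\,\d x .
\end{equation}
We bound the factor belonging to the shorter vector by $\|h\|_\infty$ and obtain
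\[
\Gamma(h)(v)\le\|h\|_\infty\sup_{\theta\le\pi/4}\frac1{\cos^{d}\theta}\int h(v+x)\,G_\theta M(x)\,\d x,\qquad G_\theta M(x):=\avg_{\xi}M(v+x+|x|\tan\theta\,\xi).
\]
Let $x,\tilde x$ be nonzero with $|x-\tilde x|\le1$. A plane rotation followed by a dilation maps $x$ to $\tilde x$ and differs from the identity by $|\tilde x-x|/|x|$ in operator norm. It moves each point $x+|x|\tan\theta\,\xi$ by at most $\sqrt2$. Thus $(G_\theta M)^\sharp\le G_\theta\tilde M$, where $\tilde M(y):=\sup_{B_2(y)}M$. By \eqref{polar}, $\int G_\theta\tilde M=\cos^d\theta\int\tilde M$. We conclude by \eqref{sharp}.
\end{proof}

\paragraph{The densities.}
Fix a unit vector $e$ and a small $m>0$. In this section constants may depend on $m$ but not on $\eps\in(0,\frac18)$. Put
\[
M_\eps(v):=\eps^{-d}M(v/\eps),\qquad h^0:=1+m\,\frac{M_\eps(v-e)+M_\eps(v+e)}{M(v)},\qquad h^{i+1}:=h^0+m\Gamma(h^i).
\]
The function $h^0$ is bounded, and $[h^0]\le2|B_1|$ if $m$ is small. By Lemma \ref{tame} and induction, $[h^i]\le4|B_1|$ and $\|h^i\|_\infty\le2\|h^0\|_\infty$ for all $m$ below a threshold independent of $\eps$. The sequence increases to a bounded solution of
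\begin{equation}\label{wild}
h_\eps=h^0+m\Gamma(h_\eps),
\end{equation}
and $[h_\eps-1]=O(m)$ uniformly in $\eps$. Set $f_\eps:=Mh_\eps/\int Mh_\eps$. For small $m$ these densities are regular, have $p$-th moment less than $E$, and are within $\delta/2$ of $M$ in $L^1((1+|v|^p)\d v)$. They also satisfy
\begin{equation}\label{fe}
Q(f_\eps)\le\frac{\|B\|_\infty}m\,f_\eps,\qquad f_\eps\ge\frac m2M_\eps(\cdot\pm e).
\end{equation}
Let $\phi_\eps$ be the indicator function of the piece of shell
\[
\Sigma_\eps:=\big\{v:\ \big||v|-1\big|\le2\eps,\ |\langle v,e\rangle|\le\tfrac12\big\},
\]
and put $w_\eps:=\sfL_{f_\eps}\phi_\eps$. We work along a sequence $\eps\downarrow0$ for which $h_\eps$ converges vaguely to a measure $\mathfrak h$. Then $f_\eps$ converges weakly to a probability measure $\mu$ proportional to $M\mathfrak h$.

\begin{lemma}\label{slow}
$a(f_\eps;\phi_\eps)\to0$.
\end{lemma}
\begin{proof}
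We first locate the atoms of $\mu$. For $\zeta\in C_c(\R^d)$ we have $\int\zeta\,\Gamma(h)=\int_\Omega\zeta'M_*'\,hh_*$. The function $\zeta'M'_*$ is continuous and has Gaussian decay in $(v,v_*)$, so we can pass to the limit in \eqref{wild}. If $v\ne v_*$, the law of $v'$ under $\d\omega$ has no atoms. Hence
\[
\mathfrak h(\{z\})=mM(z)\,\mathfrak h(\{z\})^2\qquad\text{for }z\ne\pm e .
\]
Since $\mathfrak h(\{z\})\le4|B_1|$ and $m$ is small, $\mu$ has no atoms other than $\pm e$. In particular it has none in $\Sigma_0$.

Let $P:=\mu\otimes\mu\otimes\d\omega$ and let $\mathcal N:=\{v_*=v\}\cup\{v_*=-v\}$, a closed $T$-invariant set. By Fubini's theorem, $P(\{v\in\Sigma_0\}\cap\mathcal N)=0$. Outside $\mathcal N$, the point $v'$ ranges over a nondegenerate sphere different from the unit sphere. Then $\omega\mapsto|v'|^2-1$ is a nonzero polynomial on $S^{d-1}$, and its zero set is null. Therefore $(T_\#P)(\{v\in\Sigma_0\}\setminus\mathcal N)=0$.

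By symmetry, $a(f_\eps;\phi_\eps)\le4\|B\|_\infty\int_\Omega\phi_\eps(v)\Lambda(F_\eps,F'_\eps)$. For $K>1$ we have
\[
\Lambda(x,y)\le\frac{x+y}{\log K}+K\min(x,y).
\]
Let $\chi(v)$ and $\vartheta(v,v_*)$ be continuous with values in $[0,1]$, with $\chi=1$ near $\Sigma_0$. Using $\min(x,y)\le\vartheta x+(1-\vartheta)y$ and weak convergence, we get
\[
\limsup_{\eps\downarrow0}\int_\Omega\phi_\eps\,\Lambda(F_\eps,F_\eps')\le\frac2{\log K}+K\int\chi\,\big(\vartheta\,\d P+(1-\vartheta)\,\d T_\#P\big).
\]
The last integral tends to zero as $\chi\downarrow\one_{\Sigma_0}$ and $\vartheta\downarrow\one_{\mathcal N}$. Finally let $K\to\infty$.
\end{proof}

\begin{lemma}\label{fast}
$\liminf a(f_\eps;w_\eps)>0$.
\end{lemma}
\begin{proof}
The functions $\tilde w_\eps(x):=w_\eps(e+\eps x)$ are uniformly bounded. By \eqref{fe} and the monotonicity of $\Lambda$,
\[
a(f_\eps;w_\eps)\ge\frac{m^2}{16}\int_\Omega|\nb\tilde w_\eps|^2\,MM_*B_0 .
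\]
Suppose that the left side tends to zero along a subsequence. Then every weak$^*$ limit of $\tilde w_\eps$ along it is a bounded collision invariant, hence a constant.

With $v=e+\eps x$, write $\tilde w_\eps=w_\eps^+-w_\eps^-$, where
\[
w_\eps^+(x):=\int(\phi_\eps'+\phi_{\eps*}')f_{\eps*}B\,\d v_*\d\omega,\qquad w^-_\eps(x):=\int(\phi_\eps+\phi_{\eps*})f_{\eps*}\,b(v-v_*)\,\d v_* .
\]
For fixed $x$ and small $\eps$ we have $\phi_\eps(v)=0$. As $b$ is bounded and continuous and $(f_\eps)$ is tight, $w^-_\eps(x)-w^-_\eps(0)\to0$. So the weak$^*$ limits of $w_\eps^+$ are constant too. We show that this is impossible.

Let $|x|\le1$ and $|v_*+e|\le\eps$. Then $v'$ is within $\sqrt2\eps$ of the unit vector $e-2\langle e,\omega\rangle\omega$. Hence $v'\in\Sigma_\eps$ for all $\omega$ in $O:=\{|1-2\langle e,\omega\rangle^2|\le\frac14\}$. By \eqref{fe},
\[
\liminf_{\eps\downarrow0}w_\eps^+(x)\ge c:=\frac m2\int_{B_1}M\ \int_OB(2e,\omega)\,\d\omega>0\qquad\text{for }|x|\le1 .
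\]

Next let $\langle x,e\rangle\ge R>3$, so that $|v|^2-1\ge2R\eps$. For every $v_*$, the functions $|v'|^2-1$ and $|v_*'|^2-1$ are polynomials of degree at most two in $\omega\in S^{d-1}$. Each of them takes the value $|v|^2-1$ somewhere: the first for $\omega\perp v-v_*$, the second for $\omega\parallel v-v_*$. On the other hand, $\big||y|^2-1\big|\le6\eps$ for $y\in\Sigma_\eps$. Thus
\[
w_\eps^+(x)\le2\|B\|_\infty\sup_q\int\one_{\{|q(\omega)|\le3/R\}}\,\d\omega,
\]
where $q$ ranges over the polynomials of degree at most two with $\max_{S^{d-1}}|q|=1$. These form a compact set of functions on the sphere, and each has a null zero set. The supremum therefore tends to zero as $R\to\infty$. For large $R$ we get $w^+_\eps\le c/2$ on a half-space, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(I)]
We omit $\eps$ and $f_\eps$ from the notation. Since $N\ge0$, \eqref{fe} and \eqref{tangent} give $\int N(f,\psi)Q(f)\le Ca(\psi)$. Take $\psi:=\alpha\phi+w$ with $\alpha>0$ fixed, so that $\sfL\psi=\alpha w+\sfL w$. The functions $w$ and $\sfL w$ are bounded uniformly in $\eps$, and $a(\zeta)\le4\|B\|_\infty\|\zeta\|_\infty^2$. By Lemma \ref{slow} and Cauchy--Schwarz,
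\[
a(\psi)=a(w)+o(1),\qquad a(\psi,\sfL\psi)=\alpha\,a(w)+a(w,\sfL w)+o(1).
\]
Therefore
\[
\mathcal B(f,\psi)-\lambda a(\psi)\le C(1+|\lambda|)-\alpha\,a(w)+o(1),
\]
with $C$ independent of $\alpha$. By Lemma \ref{fast}, we have $a(\psi)>0$ and \eqref{neg} if we first choose $\alpha$ large and then $\eps$ small. Propositions \ref{hess} and \ref{chain}(a) give all the assertions for the pair $f_{-s},f_s$ with $s$ small.
\end{proof}

\section{Variable collision frequency and the proof of part (II)}
In this section and the next the initial density $f$ is regular. By Proposition \ref{chain}, it is enough to violate \eqref{hwi}.

\paragraph{Raising the collision frequency.}
The function $b$ is nonnegative, nonconstant and of at most linear growth, so it is not a collision invariant. For a large $R_0$ define $U^0$ and $\sigma$ by
\[
U^0:=\nb b\;MM_*B\,\one_{\{|v|^2+|v_*|^2\le R_0\}},\qquad\int\zeta\sigma=\frac14\int_\Omega\nb\zeta\,U^0 .
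\]
Then $\sigma$ is bounded, has compact support and zero mean, and $\int b\sigma>0$. Put $G:=M+r\sigma$, with $r>0$ so small that $|r\sigma|\le M/2$, that $\int|v|^pG<E$, and that $G$ is within $\delta/2$ of $M$. Choose $R_1$ such that
\[
\kappa_1:=\int_{|v|\le R_1}bG\ >\ \kappa_0:=\int bM .
\]
Let $\beta$ be the uniform probability density on the ball $B_\eps=B_\eps(0)$, and let $e^\ell$ be its value there. Set
\[
m:=\ell^{-1/2},\qquad f:=(1-m)M+m\beta,\qquad\tilde f:=(1-m)G+m\beta .
\]
We let $\eps\downarrow0$, so that $m\to0$ and $m\ell\to\infty$.

On the segment from $f$ to $\tilde f$ we use the flux $(1-m)rU^0$. The mobility there is at least $cMM_*B$. On the support of $\sigma$, the logarithm of the density is bounded in absolute value by $C+\ell\one_{B_\eps}$. Hence
\begin{equation}\label{detour}
W_B(f,\tilde f)\le C,\qquad|\HH(f)-\HH(\tilde f)|\le C .
\end{equation}
The function $h:=f/((1-m)M)$ satisfies $0\le\log h\le(\ell+C)\one_{B_\eps}$, and $F/F'\le hh_*$. By \eqref{D},
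\begin{equation}\label{D2}
D(f)\le(\ell+C)\int_{B_\eps}f(v)\int b(v-v_*)f_*\,\d v_*\,\d v=(\kappa_0+o(1))\,m\ell .
\end{equation}

\paragraph{Lowering the entropy.}
Define
\[
J:=\beta(v)\,G_*B\,\one\{|v_*|\le R_1;\ v_*,v',v_*'\notin B_\eps\}.
\]
Where $J\neq0$, exactly one of the four velocities lies in $B_\eps$, so \eqref{driven} applies. By dominated convergence, $\int J\,\d v_*\d\omega=(\kappa_1+o(1))\beta(v)$ uniformly in $v$.

Let $q$ be the density of the outgoing particles, defined by $\int\zeta q=\int_\Omega(\zeta'+\zeta'_*)J$. It vanishes on $B_\eps$, has bounded mass and support, and $q\le Ce^\ell$. For a Borel set $Z$ we have $\int_Zq\le C\sup_v\pi(Z-v)$, where $\pi$ is the sum of the images of $\one_{\{|z|\le R_1+1\}}\d z\,\d\omega$ under the maps $\langle z,\omega\rangle\omega$ and $z-\langle z,\omega\rangle\omega$. This finite measure is absolutely continuous by \eqref{polar}. So the functions $q$ are uniformly integrable, and together with $q\le Ce^\ell$ this gives
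\begin{equation}\label{ui}
\int q\log(C+q)=o(\ell).
\end{equation}

Fix a small $\eta>0$, and let $(g_t)_{t\in[0,1]}$ start from $\tilde f$ and be driven by $\eta mJ$. Then
\[
g_t\ge(1-\eta\kappa_1-o(1))\,m\beta+(1-Cm)G,\qquad g_t\le C+q\quad\text{outside }B_\eps .
\]
These densities are regular and converge to $G$ in $L^1((1+|v|^p)\d v)$. Where $J\ne0$ we have $F_t\ge(1-\eta\kappa_1-o(1))m\beta G_*$ and $F'_t\ge c$. Now \eqref{driven}, \eqref{Lam} and \eqref{ui} yield
\[
A(g_t,U_t)\le\Big(\frac{\eta^2\kappa_1}{1-\eta\kappa_1}+o(1)\Big)m\ell,\qquad\frac{\d}{\d t}\HH(g_t)\le-(\eta\kappa_1+o(1))\,m\ell .
\]
Take $g:=g_1$, and suppose that \eqref{hwi} holds along a sequence $\eps\downarrow0$. We insert the last two bounds, \eqref{detour} and \eqref{D2}, divide by $\eta m\ell$ and pass to the limit:
\[
\kappa_1\le\Big(\frac{\kappa_0\kappa_1}{1-\eta\kappa_1}\Big)^{1/2}+\frac{|\lambda|\,\eta\kappa_1}{2(1-\eta\kappa_1)} .
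\]
Since $\kappa_1>\kappa_0$, this is false for small $\eta$. Part (II) follows.\qed

\section{Hard potentials near equilibrium and the proof of part (III)}
The perturbation now consists of a few fast particles. A collision with the bulk splits one of them into two, whose combined collision frequency is larger.

Fix a unit vector $e$, let $R\to\infty$ and put $m:=e^{-R}$. Let $\beta$ and $\Pi$ be the uniform probability densities on $B_1(Re)$ and $B_{2R}(0)$. Set
\[
f:=c_0M+m\beta+mR^{-3}\Pi,\qquad c_0:=1-m-mR^{-3}.
\]

\paragraph{The entropy production.}
The function $h:=f/(c_0M)$ satisfies $0\le\log h\le CR^2$, and $F/F'\le hh_*$. We expand the first factor $F$ in \eqref{D} according to the three terms of $f$.
\begin{itemize}
\item The product $MM_*$ contributes at most $CmR^\gamma$, because $\log h\le h-1$.
\item The products containing $\Pi$, and the product $\beta\beta_*$, contribute at most $C(mR^{-3}+m^2)R^{2+\gamma}$.
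\item In the two symmetric products of $\beta$ with $M$, the region where the Maxwellian velocity exceeds $\sqrt R$ contributes $o(m)$. In the remaining region $F\le Cm$ and $F'\ge m^2R^{-C}$, so $\log(F/F')\le R+C\log R$.
\end{itemize}
Altogether,
\begin{equation}\label{D3}
D(f)\le(b(e)+o(1))\,mR^{1+\gamma}.
\end{equation}

\paragraph{A short cascade.}
Let $\mathcal A:=\{R^{2/3}\le|v|\le2R\}$, and note that $M\le m$ on $\mathcal A$ for large $R$. Define
\[
j:=R^{-\gamma}M_*B\,\one\{|v_*|\le\sqrt R;\ v,v',v_*'\in\mathcal A\},\qquad r(v):=\int j\,\d v_*\d\omega\le K:=3^\gamma b(e).
\]
Define the gain operator by $\int\zeta\,\sfG u=\int_\Omega(\zeta'+\zeta_*')u(v)j$. It satisfies $\|\sfG u\|_1\le2K\|u\|_1$ and $\|\sfG u\|_\infty\le CR^d\|u\|_\infty$. For $0\le t\le1/(2K)$ put
\[
u_t:=(1-tr)\beta+t(1-2Kt)\,\sfG\beta\ge0,\qquad\kappa(t):=\int r\,u_t .
\]
Let $f_t$ start from $f$ and be driven by $J_t:=m\,u_t(v)j$. Where $J_t\ne0$, exactly one of the four velocities lies outside $\mathcal A$, so \eqref{driven} applies.

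Outside $\mathcal A$ we have $0\le f-f_t\le CmM$. On $\mathcal A$,
\[
f_t=f+m\int_0^t(\sfG u_s-ru_s)\,\d s\ \ge\ f-m\beta+m\,u_t,
\]
because $\sfG u_s\ge(1-Kt)\sfG\beta$ and $ru_s\le r\beta+Kt\,\sfG\beta$ for $s\le t$. Hence $mR^{-C}\le f_t\le mR^C$ on $\mathcal A$.

The densities $f_t$ are regular. They equal $c_0M$ outside $B_{2R}$, and they satisfy $|f_t-M|\le mR^C$ and $\log(f_t/M)\le CR^2$. They therefore converge to $M$ in $L^\infty$, in $L^1((1+|v|^p)\d v)$ and in relative entropy.

Where $J_t\ne0$ we have
\[
F_t\ge(1-Cm)\,m\,u_tM_*,\qquad F_t\ge mR^{-C}M_*,\qquad m^2R^{-C}\le F_t'\le m^2R^C .
\]
Also $u_t\le R^C$ and $\int_\Omega u_t\,j\,|v_*|^2\le C$. Thus \eqref{driven} and \eqref{Lam} give, uniformly in $t$,
\begin{equation}\label{casc}
A(f_t,U_t)\le(\kappa(t)+o(1))\,mR^{1-\gamma},\qquad\frac{\d}{\d t}\HH(f_t)\le-(\kappa(t)+o(1))\,mR .
\end{equation}

It remains to find the limit of $\kappa$. By homogeneity and dominated convergence, $r(v)\to b(x)$ whenever $v/R\to x$ with $0<|x|<2$. Let $e',e_*'$ be the outcome of a collision between $e$ and $0$. Then $\int r\beta\to b(e)$ and $\int r^2\beta\to b(e)^2$, while
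\[
\int r\,\sfG\beta\ \to\ I:=b(e)\int\big(|e'|^\gamma+|e_*'|^\gamma\big)B(e,\omega)\,\d\omega .
\]
We have $I>b(e)^2$, because $|e'|^2+|e'_*|^2=1$ and $\gamma<2$. So $\kappa$ converges uniformly to
\[
\kappa_\infty(t)=b(e)+t\,\big(I-b(e)^2\big)-2KIt^2,
\]
and we can fix $\tau\in(0,1/(2K))$ with $\kappa_\infty>b(e)$ on $(0,\tau]$.

Take $g:=f_\tau$, and suppose that \eqref{hwi} holds along a sequence $R\to\infty$. We insert \eqref{D3} and \eqref{casc} and divide by $mR$. The term containing $\lambda$ is $O(R^{-\gamma})$, so in the limit
\[
\int_0^\tau\kappa_\infty(t)\,\d t\le\sqrt{b(e)}\int_0^\tau\sqrt{\kappa_\infty(t)}\,\d t .
\]
This contradicts the choice of $\tau$, and completes the proof of Theorem \ref{main}.\qed

\end{document}
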